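\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\ms}{(X,\d,\mm)}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\AVR}{\mathrm{AVR}}

\title{\bf Maz'ya--Shaposhnikova meet Haj\l asz and Agmon:\\ an unconditional characterization of the mollifiers}
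\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the sequences of mollifiers for which the Maz'ya--Shaposhnikova formula holds on a metric measure space. Nothing is assumed about the geometry of the space, and the mollifiers need only be non-negative and symmetric. On the union of the fractional Haj\l asz spaces, which in $\R^N$ is the class considered by Maz'ya and Shaposhnikova, the criterion consists of two conditions on the interaction of a set with the complement of its neighbourhood. It does not depend on $p$, and under a Bishop--Gromov inequality it is enough to test balls. On the class of all functions of finite energy, we turn the sufficient conditions of Han, Pinamonti, Xu and Zambanini into necessary and sufficient ones, by means of a capacity and a distance of Agmon type. We also determine the form of the subsequential limits of the energies on proper spaces.
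\end{abstract}

\section{Introduction}

For $N\in\N$, $p\ge1$ and $s\in(0,1)$, the space $W^{s,p}(\R^N)$ consists of the functions $u\in L^p(\R^N)$ with finite Gagliardo energy
\[
[u]_{s,p}^p:=\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,\d x\,\d y .
\]
This energy blows up at both ends of the range of $s$. Bourgain, Brezis and Mironescu \cite{BBM} showed that, as $s\uparrow1$, the leading term is proportional to $\|\nabla u\|_{L^p}^p$. At the other end, Maz'ya and Shaposhnikova \cite{MS} found that
\begin{equation}\label{MS}\tag{MS}
\lim_{s\downarrow0}s\,[u]_{s,p}^p=\frac{2|S^{N-1}|}{p}\|u\|_{L^p}^p\qquad\text{for all }u\in\bigcup_{0<s<1}W^{s,p}(\R^N).
\end{equation}

Han, Pinamonti, Xu and Zambanini \cite{HPXZ} extended \eqref{MS} to a metric measure space $\ms$ and to the energies
\[
\E_n(u):=\iint_{x\ne y}|u(x)-u(y)|^p\rho_n(x,y)\,\d\mm(x)\,\d\mm(y)
\]
defined by non-negative symmetric mollifiers $\rho_n$. They make three assumptions:
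\begin{itemize}
\item[A)] for every $x$, the tails $\int_{\d(x,y)\ge R}\rho_n(x,y)\,\d\mm(y)$ tend to a constant $L$ as $n\to\infty$ and then $R\to\infty$;
\item[B)] the contribution of $\{\d(x,y)<R\}$ to $\E_n(u)$ tends to zero, for every $R>0$ and every $u$ in $\D:=\{u\in L^p:\E_k(u)<\infty\text{ for some }k\}$;
\item[C)] for large $R$, the tails are bounded uniformly in $x$ and $n$.
\end{itemize}
Their main result \cite[Theorem 2.2]{HPXZ} is that then $\E_n(u)\to2L\|u\|_{L^p}^p$ for all $u\in\D$. For radial mollifiers they identify $L$ with an asymptotic volume ratio. They leave open the problem of finding necessary and sufficient conditions on the mollifiers. For the Euclidean Bourgain--Brezis--Mironescu formula such conditions are given in \cite{DDP,GS}.

The problem has since been solved for several classes of mollifiers. Translation invariant kernels on $\R^N$ were treated by Davoli--Di Fratta--Giorgio--Pinamonti \cite{DDGP1} and Liu--Zhang \cite{LZ} for smooth and $W^{1,p}$ functions, and in \cite{DDGP2} for each fractional Sobolev or Besov space. Gao--Yu--Zhang \cite{GYZ} characterized the existence of the limit for the kernels $s\,\d^{-\alpha-sp}$, assuming $\mm(B_r(x))\le Cr^\alpha$ for $r\ge1$. Pinamonti \cite{Pin} considered, on proper spaces, interaction measures whose marginal densities are uniformly bounded and weakly-$*$ convergent. He proved that the formula holds, with a weight $L(x)$ and also for metric-valued maps, exactly when the measures escape from bounded rectangles. For functions outside $L^p$ see \cite{DFP,Pin}.

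The aim of this paper is to solve the problem with no a priori restriction. We assume no invariance, no volume bound, and no bound on the moments or the tails of the mollifiers. In this generality the answer cannot be phrased through the pointwise tails in A) and C). Already on the real line, the formula may hold on $\D$ with $L=1$ while the tails are unbounded and tend to zero almost everywhere (Example \ref{ex:tails}).

Our first result, Theorem \ref{th:sets}, concerns the union of the Haj\l asz spaces $M^{s,p}$, $s>0$. This class is defined on every metric measure space, and in $\R^N$ it is the class in \eqref{MS}. Let $A^r$ be the open $r$-neighbourhood of a set $A$ and put
\begin{equation}\label{Q}
Q_n(A,r):=\int_A\int_{X\setminus A^r}\rho_n(x,y)\,\d\mm(y)\,\d\mm(x).
\end{equation}
We prove that the formula holds on this class if and only if
\[
\limsup_{n\to\infty}\ \sup_{A,\ 0<r\le1}\frac{r^\varepsilon\,Q_n(A,r)}{\mm(A^r)}<\infty\quad\text{for all }\varepsilon>0,
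\qquad\text{and}\qquad Q_n(A,r)\to L\,\mm(A),
\]
the latter for sets with $\mm(\partial A)=0$ and $\mm(A^{2r})<\infty$. Neither test functions nor the exponent $p$ appear here. The first condition alone is equivalent to the boundedness of the energies. On proper spaces it forces every subsequential limit to be the sum of a mass term and a non-local energy (Theorem \ref{th:limits}). On spaces satisfying a Bishop--Gromov inequality both conditions reduce to balls (Theorem \ref{th:balls}). As far as we know, the criterion is new even in $\R^N$ when the kernels are not translation invariant.

Our second result, Theorem \ref{th:energy}, concerns the class $\D$ itself. For $p>1$ we show that A), B), C) become necessary and sufficient after three changes. The distance is replaced by an intrinsic one, pointwise convergence of the tails by weak convergence, and the uniform bound by a bound in terms of capacity. For $p=1$ the criterion involves only non-local perimeters. Remark \ref{rem:B} and Example \ref{ex:endpoint} indicate what the two theorems do not provide.

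The proofs use several known ideas: Haj\l asz's Lipschitz truncation \cite{Haj}, Maz'ya's capacitary method \cite{Maz}, Agmon's use of positive supersolutions \cite{Agm}, and the non-local Picone and logarithmic estimates of \cite{FS,DKP}. Bounds for double integrals by Sobolev norms were studied through isocapacitary conditions in \cite{Maz2}.

\section{Main results}
\subsection{General theory}

As in \cite{HPXZ}, $(X,\d)$ is complete and separable, and $\mm$ is a locally finite Borel measure with full support. Balls are open and may have infinite measure. We fix $p\in[1,\infty)$ and a non-negative function $L\in L^\infty(\mm)$, and we write $\lambda:=L\mm$.

A \emph{mollifier} is any non-negative symmetric Borel function on $X\times X$ which vanishes on the diagonal. Given mollifiers $(\rho_n)_{n\in\N}$, we set
\[
\mu_n:=\rho_n\,\mm\otimes\mm,\qquad \Delta u(x,y):=u(x)-u(y),\qquad \E_n(u;F):=\int_F|\Delta u|^p\,\d\mu_n ,
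\]
so that $\E_n(u)=\E_n(u;X\times X)$. The formula under study is
\begin{equation}\label{GMS}\tag{GMS}
\lim_{n\to\infty}\E_n(u)=2\int_X|u|^p\,\d\lambda .
\end{equation}
By Minkowski's inequality, $u\in L^p$ satisfies \eqref{GMS} as soon as there are functions $v_j$ satisfying \eqref{GMS} with
\begin{equation}\label{approx}
\lim_{j\to\infty}\Big(\|u-v_j\|_{L^p}+\limsup_{n\to\infty}\E_n(u-v_j)\Big)=0 .
\end{equation}

\subsubsection*{Fractional Sobolev functions}

Let $0<s\le1$. A function $u$ belongs to $M^{s,p}$ if there is a Borel function $g:X\to[0,\infty]$ in $L^p$ such that, for a Borel representative of $u$,
\begin{equation}\label{haj}
|u(x)|\le g(x),\qquad |u(x)-u(y)|\le\d(x,y)^s\big(g(x)+g(y)\big)\qquad\text{for all }x\text{ and all }y\neq x .
\end{equation}
With the norm $\|u\|_{s,p}:=\inf\|g\|_{L^p}$ this is a Banach space. It is the space of \cite{Haj} for the distance $\d^s$, with an equivalent norm. We have $M^{s,p}\subset M^{t,p}$ for $t<s$, and $M^{1,p}$ contains every bounded Lipschitz function which vanishes outside a set of finite measure. For $0\le\sigma<1$ we put
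\[
\M^p_\sigma:=\bigcup_{\sigma<s\le1}M^{s,p}.
\]
The main case is $\sigma=0$. Recall that $A^r=\{x:\d(x,A)<r\}$ and that $Q_n(A,r)=\mu_n\big(A\times(X\setminus A^r)\big)$.

\begin{condition}\label{cond:sets}\leavevmode
\begin{itemize}
\item[I)] ({\bf Boundedness}) For every $\varepsilon>\sigma p$ there are $\Lambda>0$ and $n_0\in\N$ such that
\[
Q_n(A,r)\le\Lambda\,r^{-\varepsilon}\,\mm(A^r)\qquad\text{for all Borel sets }A,\quad 0<r\le1,\quad n\ge n_0 .
\]
\item[II)] ({\bf Convergence}) If $0<r\le1$ and $A$ is a Borel set with $\mm(\partial A)=0$ and $\mm(A^{2r})<\infty$, then $Q_n(A,r)\to\lambda(A)$.
\end{itemize}
\end{condition}

\begin{theorem}[Characterization by sets]\label{th:sets}
Let $\ms$ be any metric measure space, $(\rho_n)$ any sequence of mollifiers, and $0\le\sigma<1$.
\begin{itemize}
\item[\rm(i)] We have $\limsup_n\E_n(u)<\infty$ for every $u\in\M^p_\sigma$ if and only if {\rm I)} holds.
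\item[\rm(ii)] Formula \eqref{GMS} holds for every $u\in\M^p_\sigma$ if and only if {\rm I)} and {\rm II)} hold.
\end{itemize}
In particular, if \eqref{GMS} holds on $\M^p_0$ for one $p\in[1,\infty)$, then it does for all of them.
\end{theorem}

The first two lemmas serve for necessity, here and in Theorem \ref{th:energy}.

\begin{lemma}\label{lem:baire}
Let $Y$ be a Banach space continuously embedded in $L^p$, and let $\limsup_n\E_n(u)<\infty$ for all $u\in Y$. Then there are $C$ and $n_0$ such that $\E_n(u)\le C\|u\|_Y^p$ for all $u\in Y$ and $n\ge n_0$.
\end{lemma}

\begin{proof}
The sets $\{u\in Y:\E_n(u)\le j\text{ for all }n\ge j\}$, $j\in\N$, cover $Y$. They are convex and symmetric, and they are closed by Fatou's lemma. By Baire's theorem one of them contains a ball centred at the origin. The claim follows by homogeneity.
\end{proof}

The comparison of $z$ with $|z|$ in the next proof is related to the comparison of the sum and the difference of two bumps in \cite{DDGP2}.

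\begin{lemma}\label{lem:local}
Let $Y\subset L^p$ be a vector space, stable under composition with Lipschitz functions vanishing at $0$, on which \eqref{GMS} holds. If $u\in Y$ is bounded and some $\chi\in Y$ equals $1$ on a Borel set $G$, then $\E_n(u;G\times G)\to0$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and let $z\in Y$. The function $|\Delta z|^p-\big|\Delta|z|\big|^p$ is non-negative, and its $\mu_n$-integral tends to zero by \eqref{GMS}. For $a,b\ge\delta/3$ we have $(a+b)^p-|a-b|^p\ge(2\delta/3)^p$. Hence
\[
\mu_n\big(\{z\ge\delta/3\}\times\{z\le-\delta/3\}\big)\to0 .
\]
Apply this to $z=u-t\chi$ for the finitely many $t\in(\delta/3)\Z$ with $|t|\le\sup|u|$. If $u(x)-u(y)>\delta$, one such $t$ lies in $[u(y)+\delta/3,\,u(x)-\delta/3]$. By symmetry, we obtain
\begin{equation}\label{large}
\mu_n\big((G\times G)\cap\{|\Delta u|>\delta\}\big)\to0 .
\end{equation}

Next let $\phi_1(t)=\delta\sin(t/\delta)$ and $\phi_2(t)=\delta(1-\cos(t/\delta))$. If $|a-b|\le\delta$, then
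\[
\sum_{i=1}^2|\phi_i(a)-\phi_i(b)|^2=4\delta^2\sin^2\frac{a-b}{2\delta}\ge\frac{|a-b|^2}4,
\]
so $|a-b|\le3\max_i|\phi_i(a)-\phi_i(b)|$. Using \eqref{large}, the boundedness of $u$, and \eqref{GMS} for $\phi_i(u)$, we get
\[
\limsup_{n\to\infty}\E_n(u;G\times G)\le3^p\sum_{i=1}^2\lim_{n\to\infty}\E_n(\phi_i(u))\le4\cdot3^p\int_X\min\{|u|,2\delta\}^p\,\d\lambda .
\]
The right-hand side tends to zero with $\delta$.
\end{proof}

For sufficiency, fix $0<s\le1$ and $0<\varepsilon<sp$, and put $q:=\varepsilon/s<p$. In the next two lemmas $\mu\ll\mm\otimes\mm$ is a symmetric measure such that
\begin{equation}\label{H}
\mu\big(A\times(X\setminus A^r)\big)\le\Lambda\,r^{-\varepsilon}\,\mm(A^r)\qquad\text{for all Borel sets $A$ and }0<r\le1,
\end{equation}
and $C$ denotes constants depending only on $p$ and $q$. Coverings with bounded overlap are not available in $X$, so we decompose the range of the function instead.

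\begin{lemma}\label{lem:distr}
Suppose that $|v|\le H$ and $|\Delta v|\le H\d^s$ everywhere. Then, for all $\delta>0$,
\begin{align}
\mu(\{|\Delta v|>\delta\})&\le32\,\Lambda\,(4H/\delta)^q\,\mm(\{v\ne0\}),\label{weak}\\
\int\min\{|\Delta v|,\delta\}^p\,\d\mu&\le C\Lambda\,H^q\delta^{p-q}\,\mm(\{v\ne0\}).\label{small}
\end{align}
\end{lemma}

\begin{proof}
In \eqref{weak} we may assume $\delta<2H$, so that $r:=(\delta/4H)^{1/s}\le1$. Let $i(x)$ be the integer with $2v(x)/\delta\in[i(x)-\frac12,i(x)+\frac12)$. Choose uniformly at random a subset $Z$ of the finite set $i(X)\setminus\{0\}$, and put $A_Z:=\{x:i(x)\in Z\}$.

If $y\in A_Z^r$, there is $x'\in A_Z$ with $|v(y)-v(x')|<Hr^s=\delta/4$. Since $|v(x')|\ge\delta/4$, it follows that $v(y)\ne0$. Moreover, one of the integers $i(y)-1$, $i(y)$, $i(y)+1$ belongs to $Z$.

Now let $|\Delta v(x,y)|>\delta$ and $i(x)\ne0$. Then $|i(x)-i(y)|\ge2$. So, with probability at least $1/16$, the set $Z$ contains $i(x)$ and none of $i(y)-1$, $i(y)$, $i(y)+1$. In that event $(x,y)\in A_Z\times(X\setminus A_Z^r)$. Averaging \eqref{H} over $Z$ gives
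\[
\tfrac1{16}\,\mu\big(\{(x,y):|\Delta v(x,y)|>\delta,\ i(x)\ne0\}\big)\le\Lambda\,r^{-\varepsilon}\,\mm(\{v\ne0\}).
\]
If $|\Delta v(x,y)|>\delta$, at least one of $i(x)$, $i(y)$ is non-zero, and \eqref{weak} follows by symmetry. The left-hand side of \eqref{small} equals $\int_0^\delta pt^{p-1}\mu(\{|\Delta v|>t\})\,\d t$, so \eqref{small} follows from \eqref{weak} and $q<p$.
\end{proof}

Let $\mathcal T_s$ be the class of bounded $s$-H\"older functions $v$ such that $S=\{v\ne0\}$ is bounded and $\mm(S^t)<\infty$ for some $t>0$.

\begin{lemma}\label{lem:embed}
If $u\in M^{s,p}$, then $\int|\Delta u|^p\,\d\mu\le C\Lambda\|u\|_{s,p}^p$. Moreover, for every $\eta>0$ there is $v\in\mathcal T_s$, independent of $\mu$ and $\Lambda$, such that
\[
\|u-v\|_{L^p}\le\eta,\qquad\int|\Delta(u-v)|^p\,\d\mu\le\Lambda\eta .
\]
\end{lemma}

\begin{proof}
Let $g$ be as in \eqref{haj} and $\Omega_k:=\{g>2^k\}$ for $k\in\Z$. Then $\sum_k2^{kp}\mm(\Omega_k)\le2\|g\|_{L^p}^p$. McShane's extension and a truncation give functions $u_k$ on $X$, equal to $u$ outside $\Omega_k$, with $|u_k|\le2^k$ and $|\Delta u_k|\le2^{k+1}\d^s$. (Take $u_k=0$ if $\Omega_k=X$.) The differences $v_k:=u_{k+1}-u_k$ satisfy
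\[
|v_k|\le3\cdot2^k\one_{\Omega_k},\qquad|\Delta v_k|\le6\cdot2^k\d^s,\qquad\sum_{k\in\Z}|v_k|\le6g,\qquad\sum_{k\in\Z}v_k=u\ \text{ on }\{g<\infty\}.
\]
Let $I\subset\Z$ and $z_I:=\sum_{k\in I}v_k$. Since $\sum_{k<j}|\Delta v_k|\le6\cdot2^j$ and $\sum_{i\ge0}(i+1)^{-2}<2$, up to a $\mu$-null set
\[
\{|\Delta z_I|>8\cdot2^j\}\subset\bigcup_{k\in I,\ k\ge j}\big\{|\Delta v_k|>2^j(k-j+1)^{-2}\big\}.
\]
Apply \eqref{weak} to $v_k$ with $H=6\cdot2^k$, multiply by $2^{jp}$ and sum over $j$. Writing $i=k-j$, we find
\begin{equation}\label{zI}
\int|\Delta z_I|^p\,\d\mu\le C\Lambda\sum_{k\in I}2^{kp}\mm(\Omega_k)\sum_{i\ge0}2^{-i(p-q)}(i+1)^{2q}\le C\Lambda\sum_{k\in I}2^{kp}\mm(\Omega_k).
\end{equation}
The choice $I=\Z$ proves the first assertion.

We construct $v$ in three steps. At each step the error $e$ can be made arbitrarily small, both in $L^p$ and in the sense of $\Lambda^{-1}\int|\Delta e|^p\,\d\mu$, uniformly in $\mu$.

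First replace $u$ by $w:=\sum_{|k|\le\ell}v_k$ with $\ell$ large. The error is small by \eqref{zI} and dominated convergence. The function $w$ satisfies the hypotheses of Lemma \ref{lem:distr} for some $H$, and $\mm(\{w\ne0\})\le\mm(\Omega_{-\ell})<\infty$.

Next fix $o\in X$ and subtract from $w$ the function $w\min\{1,\d(\cdot,B_R(o))\}$. The latter satisfies the hypotheses of Lemma \ref{lem:distr} with $2H$, and vanishes outside $\{w\ne0\}\setminus B_R(o)$. By \eqref{small} with $\delta=4H$, the error is small for large $R$. So we may assume that $\{w\neq0\}$ is bounded.

Finally let $v:=w-e$, where $e:=\max\{-\delta,\min\{w,\delta\}\}$. As $|\Delta e|\le\min\{|\Delta w|,2\delta\}$, the error is small for small $\delta$ by \eqref{small}. By uniform continuity, some $t$-neighbourhood of $\{v\ne0\}=\{|w|>\delta\}$ lies in $\{w\ne0\}$. Hence $v\in\mathcal T_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sets}]
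{\sl Part (i):} If I) holds and $u\in M^{s,p}$ with $s>\sigma$, apply Lemma \ref{lem:embed} to $\mu_n$ with some $\varepsilon\in(\sigma p,sp)$.

Conversely, given $\varepsilon>\sigma p$, choose $s\in(\sigma,1]$ with $sp\le\varepsilon$ and apply Lemma \ref{lem:baire} to $M^{s,p}$. Let $r\le1$ and $\mm(A^r)<\infty$. The function $u_r:=(1-\d(\cdot,A)/r)_+$ satisfies \eqref{haj} with $g=r^{-s}\one_{A^r}$. Hence, for $n\ge n_0$,
\[
2Q_n(A,r)\le\E_n(u_r)\le Cr^{-sp}\mm(A^r)\le Cr^{-\varepsilon}\mm(A^r).
\]

\medskip
{\sl Necessity in (ii):} Condition I) follows from (i). Let $A$ and $r$ be as in II). For $0<t\le r$ we have $2Q_n(A,r)\le\E_n(u_t)$, so $\limsup_nQ_n(A,r)\le\lambda(A^t)$. As $t\downarrow0$, this bound decreases to $\lambda(\overline A)=\lambda(A)$.

For the lower bound let $w_t:=\min\{1,\d(\cdot,X\setminus A)/t\}$, which vanishes outside $A$. Then
\[
\E_n(w_t)\le2Q_n(A,r)+\E_n(w_t;A^r\times A^r).
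\]
The last term tends to zero by Lemma \ref{lem:local}, applied with $Y=M^{1,p}$ and $\chi=(1-\d(\cdot,A^r)/r)_+$. Note that $\chi$ vanishes outside $A^{2r}$. Thus $\liminf_nQ_n(A,r)\ge\int w_t^p\,\d\lambda$. As $t\downarrow0$, this bound increases to $\lambda(\mathrm{int}\,A)=\lambda(A)$.

\medskip
{\sl Sufficiency in (ii):} We start with a consequence of II). Let $G$ be a finite disjoint union of Borel sets $A_i$ with $\mm(\partial A_i)=0$, and let $\mm(G^{2r})<\infty$ with $r\le1$. Put $O:=X\setminus G^r$. Then
\[
\mu_n(A_i\times O)\le Q_n(A_i,r)\to\lambda(A_i),\qquad\sum_i\mu_n(A_i\times O)=Q_n(G,r)\to\sum_i\lambda(A_i).
\]
Therefore, for each $i$,
\begin{equation}\label{out}
\mu_n(A_i\times O)\to\lambda(A_i),
\end{equation}
and, for $0<r'\le r$,
\begin{equation}\label{in}
\mu_n\big(A_i\times(G^r\setminus A_i^{r'})\big)=Q_n(A_i,r')-\mu_n(A_i\times O)\to0 .
\end{equation}

By I), Lemma \ref{lem:embed} and \eqref{approx}, it suffices to prove \eqref{GMS} for $v\in\mathcal T_s$ with $s>\sigma$. Fix $\varepsilon\in(\sigma p,sp)$. Let $H$ be as in Lemma \ref{lem:distr}, and let $S$, $t$ be as in the definition of $\mathcal T_s$. Choose $0<r<\min\{1,t/3\}$ with $\mm(\{\d(\cdot,S)=r\})=0$. Then $G:=S^r$ has negligible boundary and $G^{2r}\subset S^t$.

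Given $\delta>0$, cover the range of $v$ by finitely many disjoint intervals $I_i$ of length at most $\delta$, whose endpoints $c$ satisfy $\mm(S^t\cap\{v=c\})=0$. The sets $A_i:=G\cap v^{-1}(I_i)$ have negligible boundary, so \eqref{out} and \eqref{in} apply. Since $v$ vanishes outside $G$,
\[
\E_n(v)=2\int_{G\times O}|v(x)|^p\,\d\mu_n(x,y)+\E_n(v;G^r\times G^r).
\]
The oscillation of $|v|^p$ on $A_i$ is at most $pH^{p-1}\delta$, so \eqref{out} gives
\[
\limsup_{n\to\infty}\Big|\int_{G\times O}|v(x)|^p\,\d\mu_n-\int_X|v|^p\,\d\lambda\Big|\le pH^{p-1}\delta\,\lambda(G).
\]
Take $r'\le r$ with $H(r')^s\le\delta$. Then $|\Delta v|\le2\delta$ on $A_i\times A_i^{r'}$, and $\Delta v(x,y)=0$ unless $x$ or $y$ lies in $G$. By \eqref{in} and symmetry, $\mu_n\big((G^r\times G^r)\cap\{|\Delta v|>2\delta\}\big)\to0$. Together with \eqref{small}, this yields
\[
\limsup_{n\to\infty}\E_n(v;G^r\times G^r)\le C\Lambda H^q\delta^{p-q}\,\mm(S).
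\]
Letting $\delta\downarrow0$ completes the proof.
\end{proof}

\begin{remark}\label{rem:eucl}
In $\R^N$ we have $\M^p_0=\bigcup_{0<s<1}W^{s,p}$. Indeed, \eqref{haj} gives $|\Delta u(x,y)|\le\min\{1,|x-y|^s\}(g(x)+g(y))$, so $M^{s,p}\subset W^{t,p}$ for $t<s$. Conversely, for $u\in W^{s,p}$ put $\gamma(x)^p:=\int|u(x)-u(z)|^p|x-z|^{-N-sp}\,\d z$. Averaging $|u(x)-u(y)|\le|u(x)-u(z)|+|u(z)-u(y)|$ over $z\in B_{|x-y|}(x)$ gives \eqref{haj} with $g=|u|+C\gamma$.
\end{remark}

\subsubsection*{Functions of finite energy}

Let $\rho_*$ be any mollifier, with measure $\mu_*$ and energy $\E_*$. Consider the Banach space
\[
W:=\{u\in L^p:\E_*(u)<\infty\},\qquad\|u\|_W^p:=\|u\|_{L^p}^p+\E_*(u),
\]
and the capacity $\Cp(A):=\inf\{\|u\|_W^p:u\in W,\ u\ge1\text{ a.e.\ on }A\}\in[0,\infty]$. The class $\D$ of \cite{HPXZ} is the union of the spaces $W$ given by $\rho_*=\rho_k$, $k\in\N$. The validity of \eqref{GMS} on $W$ does not involve $\d$, so we extract a distance from $W$ itself.

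Let $p>1$ and fix any strictly positive $f\in L^{p/(p-1)}$. The space $W$ is isometric to a closed subspace of $L^p(\mm)\oplus_pL^p(\mu_*)$. Hence the functional $\frac1p\|u\|_W^p-\int fu\,\d\mm$ has a unique minimizer $h\in W$, and comparison with $|h|$ shows that $h\ge0$. We fix a finite non-negative Borel representative and define the extended pseudo-distance
\[
\d_h(x,y):=|\log h(x)-\log h(y)| .
\]
It is understood to be $0$ if $h$ vanishes at both points, and $+\infty$ if $h$ vanishes at exactly one. The corresponding tails are
\[
T_n(x):=\int_{\{y:\ \d_h(x,y)\ge1\}}\rho_n(x,y)\,\d\mm(y).
\]
Let $S_R:=\{e^{-R}\le h\le e^R\}$, and let $W_c$ be the space of bounded functions in $W$ which vanish outside some $S_R$.

\begin{condition}\label{cond:energy}\leavevmode
\begin{itemize}
\item[A$^*$)] ({\bf Weak convergence}) $\int vT_n\,\d\mm\to\int v\,\d\lambda$ for every non-negative $v\in W_c$.
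\item[B$^*$)] ({\bf Vanishing at short range}) $\E_n(u;\{\d_h<R\})\to0$ for all $u\in W$ and $R>0$.
\item[C$^*$)] ({\bf Capacitary bound}) There are $\Lambda>0$ and $n_0$ such that $\int_AT_n\,\d\mm\le\Lambda\,\Cp(A)$ for all Borel sets $A$ and all $n\ge n_0$.
\end{itemize}
\end{condition}

\begin{theorem}[Characterization on functions of finite energy]\label{th:energy}
Let $\ms$ be any metric measure space, and let $\rho_*$ and $(\rho_n)$ be any mollifiers.
\begin{itemize}
\item[\rm(i)] For $p>1$, \eqref{GMS} holds on $W$ if and only if {\rm A$^*$), B$^*$)} and {\rm C$^*$)} hold.
\item[\rm(ii)] For $p=1$, \eqref{GMS} holds on $W$ if and only if there are $\Lambda$ and $n_0$ such that, for every set $A$ with $\one_A\in W$,
\[
\sup_{n\ge n_0}\E_n(\one_A)\le\Lambda\big(\mm(A)+\E_*(\one_A)\big)\qquad\text{and}\qquad\E_n(\one_A)\to2\lambda(A).
\]
\end{itemize}
Thus \eqref{GMS} holds on $\D$ if and only if these conditions hold with $\rho_*=\rho_k$ for every $k$.
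\end{theorem}

The key fact is that bounded Lipschitz functions of $\log h$ are always multipliers of $W$. This takes the place of a moment condition on $\rho_*$. Below, $\psi(\log h)$ is set equal to $0$ on $\{h=0\}$.

\begin{lemma}\label{lem:agmon}
Let $p>1$. Every $u\in W$ vanishes a.e.\ on $\{h=0\}$, and
\begin{equation}\label{mult}
\|u\,\psi(\log h)\|_W\le C_p\|u\|_W
\end{equation}
for every $1$-Lipschitz function $\psi:\R\to[-1,1]$. Moreover, $W_c$ is dense in $W$.
\end{lemma}

\begin{proof}
Suppose first that $u$ is bounded and non-negative. For $\tau>0$ put $h_\tau:=h+\tau$ and $\varphi:=u^ph_\tau^{1-p}$. Then $\varphi$ is a Lipschitz function of the pair $(u,h)$ vanishing at the origin, so $\varphi\in W$. The Euler--Lagrange equation for $h$ gives
\begin{equation}\label{EL}
\int f\varphi\,\d\mm=\int h^{p-1}\varphi\,\d\mm+\int|\Delta h|^{p-2}\Delta h\,\Delta\varphi\,\d\mu_* .
\end{equation}
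The first integral on the right is at most $\|u\|_{L^p}^p$. To estimate the second, let $\omega:=|\Delta h(x,y)|/\max\{h_\tau(x),h_\tau(y)\}\in[0,1)$. By symmetry assume $h(x)\ge h(y)$, and write $a=u(x)$, $b=u(y)$. We use $(1-\omega)^{1-p}\ge1+(p-1)\omega$, the mean value theorem, Young's inequality and $\omega a\le\omega b+|a-b|$. The integrand then equals
\begin{align*}
\omega^{p-1}\big(a^p-b^p(1-\omega)^{1-p}\big)&\le\omega^{p-1}(a^p-b^p)-(p-1)(\omega b)^p\\
&\le p\,(\omega b+|a-b|)^{p-1}|a-b|-(p-1)(\omega b)^p\\
&\le C_p|a-b|^p-c_p\,\omega^p(a^p+b^p),
\end{align*}
with $c_p>0$. Inserting this in \eqref{EL}, we obtain
\[
\int fu^ph_\tau^{1-p}\,\d\mm+c_p\int\omega^p\big(u(x)^p+u(y)^p\big)\,\d\mu_*\le C_p\|u\|_W^p .
\]
As $\tau\downarrow0$, $\omega$ increases to $1-e^{-\d_h}\ge\frac12\min\{1,\d_h\}$. Since $f>0$, we conclude that $u=0$ a.e.\ on $\{h=0\}$ and that
\begin{equation}\label{cacc}
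\int|u(x)|^p\min\{1,\d_h(x,y)\}^p\,\d\mu_*\le C_p\|u\|_W^p .
\end{equation}
Both conclusions extend to every $u\in W$ by considering $\min\{|u|,j\}$ as $j\to\infty$.

For $\Psi:=\psi(\log h)$ we have $|\Delta\Psi|\le2\min\{1,\d_h\}$, whence
\begin{equation}\label{dom}
|\Delta(u\Psi)(x,y)|\le|\Delta u(x,y)|+2|u(x)|\min\{1,\d_h(x,y)\}.
\end{equation}
So \eqref{mult} follows from \eqref{cacc}. Now let $\psi_R(t):=\min\{1,(R-|t|)_+\}$. As $R\to\infty$, $u\,\psi_R(\log h)\to u$ almost everywhere, and hence in $W$ by \eqref{dom} and dominated convergence. The truncations of a function in $W$ also converge to it in $W$. Therefore $W_c$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:energy}]
Let $p>1$. The function $\chi_R:=\psi_{R+1}(\log h)$ is a Lipschitz function of $h$ vanishing at $0$. Hence $\chi_R\in W_c$, and $\chi_R=1$ on $S_R$.

We claim that B$^*$) implies
\begin{equation}\label{ident}
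\E_n(v)=2\int|v|^pT_n\,\d\mm+o(1)\qquad\text{for all }v\in W_c .
\end{equation}
Let $v$ vanish outside $S_R$. The contribution of $\{\d_h<1\}$ to $\E_n(v)$ tends to zero. Outside $S_R\times S_R$ we have $|\Delta v|^p=|v(x)|^p+|v(y)|^p$. On $(S_R\times S_R)\cap\{\d_h\ge1\}$ we have $|\Delta h|\ge e^{-R}$, so the $\mu_n$-measure of this set is at most $e^{Rp}\,\E_n(h;\{\d_h<2R+1\})\to0$. Since $v$ is bounded, \eqref{ident} follows.

\medskip
{\sl Sufficiency in (i):} We use Maz'ya's truncation argument \cite{Maz}. The functions $\theta_j(t):=\min\{(t-2^j)_+,2^j\}$, $j\in\Z$, are non-decreasing and add up to $t$ for $t\ge0$. Thus $\sum_j\|\theta_j(|u|)\|_W^p\le\|u\|_W^p$. Since $\theta_j(|u|)=2^j$ on $\{|u|\ge2^{j+1}\}$, condition C$^*$) gives, for $n\ge n_0$,
\[
\int|u|^pT_n\,\d\mm\le\Lambda\sum_{j\in\Z}2^{(j+2)p}\,\Cp(\{|u|\ge2^{j+1}\})\le4^p\Lambda\|u\|_W^p .
\]
By B$^*$), it follows that $\limsup_n\E_n(u)\le8^p\Lambda\|u\|_W^p$ for all $u\in W$. If $v\in W_c$, then $|v|^p\in W_c$, so $v$ satisfies \eqref{GMS} by \eqref{ident} and A$^*$). We conclude by the density of $W_c$ and \eqref{approx}.

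\medskip
{\sl Necessity of B$^*$):} Assume \eqref{GMS} on $W$. By Lemma \ref{lem:baire},
\begin{equation}\label{ub}
\E_n(u)\le C\|u\|_W^p\qquad\text{for all }u\in W,\ n\ge n_0 .
\end{equation}
If $v\in W_c$ vanishes outside $S_{R'}$, then $\E_n(v;\{\d_h<R\})\le\E_n(v;S_{R+R'}\times S_{R+R'})$. This tends to zero by Lemma \ref{lem:local} with $\chi=\chi_{R+R'}$. The density of $W_c$ and \eqref{ub} give B$^*$).

\medskip
{\sl Necessity of A$^*$):} By \eqref{ident} and \eqref{GMS}, $\int|w|^pT_n\,\d\mm\to\int|w|^p\,\d\lambda$ for every $w\in W_c$. Let $0\le v\in W_c$ vanish outside $S_R$. Then $w:=(1+v)^{1/p}-1+\chi_R$ belongs to $W_c$ and $v=w^p-\chi_R^p$. This proves A$^*$).

\medskip
{\sl Necessity of C$^*$):} Let $u\in W$, with a representative vanishing on $\{h=0\}$. For $\xi\in[0,1]$ consider the $\R^2$-valued function
\[
U_\xi:=\big(u\cos(\xi\log h),\ u\sin(\xi\log h)\big).
\]
By \eqref{mult} and \eqref{ub}, $\int|\Delta U_\xi|^p\,\d\mu_n\le C\|u\|_W^p$ for $n\ge n_0$, uniformly in $\xi$. If $h(x)h(y)>0$, the point $U_\xi(y)$ lies on the line through the origin of angle $\xi\log h(y)$. Computing the distance from $U_\xi(x)$ to this line, we get
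\[
|\Delta U_\xi(x,y)|\ge|u(x)|\,\big|\sin\big(\xi\,\d_h(x,y)\big)\big| .
\]
If $h(x)h(y)=0$, then $|\Delta U_\xi(x,y)|\ge|u(x)|$. Since $c:=\inf_{t\ge1}\int_0^1|\sin\xi t|^p\,\d\xi$ is positive,
\[
c\int|u|^pT_n\,\d\mm\le\int_0^1\!\!\int|\Delta U_\xi|^p\,\d\mu_n\,\d\xi\le C\|u\|_W^p .
\]
Minimizing over the functions with $u\ge1$ a.e.\ on $A$ gives C$^*$).

\medskip
{\sl Part (ii):} Necessity follows from Lemma \ref{lem:baire}. For $p=1$ we have the coarea formula
\[
\E_n(u)=\int_0^\infty\big(\E_n(\one_{\{u>t\}})+\E_n(\one_{\{u<-t\}})\big)\,\d t,
\]
and the same identity holds with $\|\cdot\|_W$ in place of $\E_n$. Sufficiency follows by dominated convergence.
\end{proof}

\begin{remark}\label{rem:B}
Being necessary, the conditions of Theorem \ref{th:energy} hold for every $\rho_*=\rho_k$ whenever A), B), C) do. The converse is false by Example \ref{ex:tails}. Like B), condition B$^*$) is tested on functions, and we do not reduce it to a condition on sets. Any such reduction would have to decide the inclusion between two arbitrary energy spaces. Indeed, take $\rho_1=\rho$, $\rho_n=\rho'/n$ for $n\ge2$, and $L=0$. Then \eqref{GMS} holds on $\D$ exactly when every $L^p$ function of finite $\rho$-energy has finite $\rho'$-energy.
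\end{remark}

\subsection{Applications and Examples}

\subsubsection*{Limit energies}

We first describe what happens when II) is dropped. Recall that $X$ is proper if its closed bounded sets are compact. In that case $\mathcal T_s$ is the class of compactly supported $s$-H\"older functions.

\begin{theorem}\label{th:limits}
Let $X$ be proper and let $\limsup_n\E_n(u)<\infty$ for all $u\in\M^p_\sigma$. Then, along a subsequence, $\E_n(u)$ converges for every $u\in\M^p_\sigma$. Moreover, there are a Radon measure $\kappa$ on $X$ and a symmetric Radon measure $J$ on $\{(x,y)\in X\times X:x\ne y\}$ such that, along this subsequence,
\[
\lim_{n\to\infty}\E_n(v)=2\int|v|^p\,\d\kappa+\int|\Delta v|^p\,\d J\qquad\text{for all }v\in\mathcal T_s,\ \sigma<s\le1 .
\]
These values determine the limit on $\M^p_\sigma$.
\end{theorem}

In the language of the Beurling--Deny decomposition, the limit has a killing part and a jump part, but no diffusion part.

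\begin{proof}
Condition I) holds by Theorem \ref{th:sets}. Let $\hat X=X\cup\{\infty\}$ be the one-point compactification, and let $P$ be the complement of the diagonal in $\hat X\times\hat X$. Up to exchanging the coordinates, every point of $P$ has a neighbourhood contained in some $B_r(x)\times(\hat X\setminus B_{2r}(x))$ with $r\le1$. By I), the measures $\mu_n$, $n\ge n_0$, are therefore locally uniformly bounded on $P$. A subsequence converges against $C_c(P)$ to a symmetric Radon measure $\hat\mu$. Let $J$ be its restriction to $P\cap(X\times X)$, and let $\kappa(A):=\hat\mu(A\times\{\infty\})$.

Let $v\in\mathcal T_s$ with $s>\sigma$, and set $v(\infty)=0$. The function $F_\delta:=|\Delta v|^p-\min\{|\Delta v|,\delta\}^p$ belongs to $C_c(P)$. By \eqref{small} with $\varepsilon\in(\sigma p,sp)$, for large $n$ we have
\[
0\le\E_n(v)-\int F_\delta\,\d\mu_n\le C(v)\,\delta^{p-q}.
\]
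Letting $n\to\infty$ and then $\delta\downarrow0$ gives $\E_n(v)\to\int_P|\Delta v|^p\,\d\hat\mu$, which is the stated formula. For $u\in M^{s,p}$, Lemma \ref{lem:embed} provides $v_j\in\mathcal T_s$ with $\E_n(v_j)^{1/p}\to\E_n(u)^{1/p}$ uniformly in large $n$. The remaining assertions follow.
\end{proof}

\subsubsection*{Conditions on balls}

We call $\ms$ \emph{uniformly locally doubling} if balls have finite measure and, for every $R$, there is $C_R$ with $\mm(B_{2r}(x))\le C_R\,\mm(B_r(x))$ for all $x$ and all $r\le R$. Such a space is proper, and the Lebesgue differentiation theorem holds on it \cite[Section 3.4]{HKST}. We call a ball $B=B_r(x)$ \emph{regular} if $\mm(\{\d(x,\cdot)=r\})=0$, and we put
\[
b_n(B):=\int_B\int_{X\setminus2B}\rho_n\,\d\mm\,\d\mm,\qquad\text{where }2B:=B_{2r}(x).
\]

\begin{theorem}\label{th:balls}
Let $\ms$ be uniformly locally doubling. Then \eqref{GMS} holds on $\M^p_\sigma$ if and only if
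\begin{itemize}
\item[\rm I$'$)] $\displaystyle\limsup_{n\to\infty}\ \sup_{x\in X,\ 0<r\le1}\frac{r^\varepsilon\,b_n(B_r(x))}{\mm(B_r(x))}<\infty$ for every $\varepsilon>\sigma p$;
\item[\rm II$'$)] $b_n(B)\to\lambda(B)$ for every regular ball $B$, of any radius.
\end{itemize}
Moreover, {\rm I$'$)} is equivalent to {\rm I)}.
\end{theorem}

\begin{proof}
Since $B_r(x)^r\subset B_{2r}(x)$, I) implies I$'$). Conversely, let $\{x_i\}$ be a maximal subset of $A$ with mutual distances at least $r/2$. The balls $B_{r/2}(x_i)$ cover $A$, their doubles lie in $A^r$, and the balls $B_{r/4}(x_i)$ are disjoint. So I$'$) gives, for large $n$,
\[
Q_n(A,r)\le\sum_ib_n(B_{r/2}(x_i))\le Cr^{-\varepsilon}\sum_i\mm(B_{r/4}(x_i))\le Cr^{-\varepsilon}\mm(A^r).
\]

Assume \eqref{GMS} on $\M^p_\sigma$, so that I) and II) hold. Let $B$ be a regular ball of radius $r$, let $t=\min\{r,1\}$, and let $G\supset2B$ be a regular ball. Then $\mu_n(B\times(X\setminus G^t))\le b_n(B)\le Q_n(B,t)$. Both bounds tend to $\lambda(B)$, by \eqref{out} for the partition $\{B,G\setminus B\}$ and by II). This is II$'$).

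Now assume I$'$) and II$'$). By Theorem \ref{th:limits}, Lemma \ref{lem:embed} and \eqref{approx}, it suffices to show that $J=0$ and $\kappa=\lambda$ for every subsequential limit $\hat\mu$. Set $\d(x,\infty)=+\infty$ and, for $t\ge0$,
\[
\nu_t(A):=\hat\mu\big(\{(x,y)\in A\times\hat X:\d(x,y)>t\}\big).
\]
Let $t>0$ and let $B$ be a regular ball of radius at most $t/3$. The set defining $\nu_t(B)$ is open and contained in $B\times(\hat X\setminus2B)$, so $\nu_t(B)\le\lambda(B)$ by II$'$). By the $5r$-covering lemma, any open set $U$ is covered by such balls $5B_i$ with $B_i\subset U$ disjoint. Hence $\nu_t(U)\le C\|L\|_{L^\infty}\mm(U)$. Thus $\nu_t\ll\mm$, and differentiation gives $\nu_t\le\lambda$. Letting $t\downarrow0$, we get $\nu_0\le\lambda$.

On the other hand, for any regular ball $B$ the set $\overline B\times(\hat X\setminus2B)$ is compact in $P$. Therefore
\[
\lambda(B)=\lim_{n\to\infty}b_n(B)\le\hat\mu\big(\overline B\times(\hat X\setminus2B)\big)\le\nu_0(\overline B)\le\lambda(B).
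\]
So $J$ does not charge $B\times2B$, and $\nu_0=\lambda$ on $B$. Letting $B$ exhaust $X$, we find $J=0$ and $\kappa=\nu_0=\lambda$.
\end{proof}

\subsubsection*{Radial mollifiers and volume growth}

Let $K\le0$ and $1<N<\infty$. Put $V(t)=t^N$ if $K=0$, and $V(t)=\int_0^t\sinh^{N-1}\big(r\sqrt{-K/(N-1)}\big)\,\d r$ if $K<0$. The generalized Bishop--Gromov inequality states that
\[
\Theta(x,r):=\mm(B_r(x))/V(r)
\]
is non-increasing in $r$. It implies that the space is uniformly locally doubling, so Theorem \ref{th:balls} applies to any mollifiers on it. It also allows us to define $\AVR(x):=\lim_{r\to\infty}\Theta(x,r)$. For $K<0$ this may depend on $x$: in a closed hyperbolic half-plane, it is the angle under which the ideal boundary is seen from $x$.

We consider the mollifiers of Gagliardo type used in \cite{HPXZ},
\begin{equation}\label{radial}
\rho_n(x,y)=a_nV(\d(x,y))^{-1-a_n},\qquad 0<a_n\to0 .
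\end{equation}

\begin{theorem}\label{th:radial}
Let $\ms$ be connected and unbounded, and let it satisfy the generalized Bishop--Gromov inequality. For the mollifiers \eqref{radial} the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\limsup_n\E_n(u)<\infty$ for every $u\in\M^p_0$;
\item[\rm(b)] $\sup\{r^\varepsilon\Theta(x,r):x\in X,\ 0<r\le1\}<\infty$ for every $\varepsilon>0$;
\item[\rm(c)] $\AVR$ is bounded, and $\E_n(u)\to2\int|u|^p\,\AVR\,\d\mm$ for every $u\in\M^p_0$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (c) implies (a). Assume (a), so that I$'$) holds with $\sigma=0$. Given $x$ and $r\le1$, choose $y$ with $\d(x,y)=3r$. Then $B_r(y)$ is disjoint from $B_{2r}(x)$, and $\mm(B_r(y))\ge c\,\mm(B_r(x))$ by doubling. Hence
\[
b_n(B_r(x))\ge c\,a_nV(5r)^{-1-a_n}\mm(B_r(x))^2\ge c_n\,\Theta(x,r)\,\mm(B_r(x)),
\]
with $c_n>0$ independent of $x$ and $r$. For each $\varepsilon$, using I$'$) with one large $n$ gives (b).

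Assume (b). Then $\AVR\le\Theta(\cdot,1)$ is bounded. Let $\tau_n(x,r):=\int_{X\setminus B_r(x)}\rho_n(x,y)\,\d\mm(y)$. Fubini's theorem gives
\[
\tau_n(x,r)=(1+a_n)\int_r^\infty\Theta(x,t)\,\frac{a_nV'(t)}{V(t)^{1+a_n}}\,\d t-a_n\Theta(x,r)V(r)^{-a_n}.
\]
The measure $a_nV^{-1-a_n}V'\,\d t$ gives mass $V(R)^{-a_n}\to1$ to each half-line $[R,\infty)$, $R>0$. By the monotonicity of $\Theta$,
\[
\tau_n(x,r)\le\Theta(x,r)V(r)^{-a_n},\qquad\lim_{n\to\infty}\tau_n(x,r)=\AVR(x).
\]
Since $Q_n(A,r)\le\int_A\tau_n(\cdot,r)\,\d\mm$ and $V(r)\ge cr^N$, I) follows from (b). If $\mm(A^r)<\infty$, then
\[
0\le\int_A\tau_n(\cdot,r)\,\d\mm-Q_n(A,r)\le a_nV(r)^{-1-a_n}\mm(A^r)^2\to0 ,
\]
so II) holds with $L=\AVR$ by dominated convergence. Theorem \ref{th:sets} gives (c).
\end{proof}

\begin{example}
A non-compact ${\rm RCD}(K,N)$ space satisfies (a)--(c) if and only if $N$ is an integer and $\mm$ is a constant multiple of $\mathcal H^N$.

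Indeed, such a space satisfies the hypotheses of Theorem \ref{th:radial}. It has an essential dimension, an integer $k\le N$ such that $\mm(B_r(x))/r^k$ has a positive finite limit as $r\downarrow0$ for a.e.\ $x$ \cite{AHT,BS}. Condition (b) forces $k=N$, and $k=N$ implies $\mm=c\mathcal H^N$ by \cite{BGHZ}. Conversely, if $\mm=c\mathcal H^N$, then $\Theta$ is bounded \cite{DPG}.
\end{example}

\subsubsection*{Sharpness of the conditions}

\begin{example}[Assumptions A) and C) are not necessary]\label{ex:tails}
On $\R$, let $w_n$ be the $2^{-n}$-periodic function equal to $n^2$ on $[0,n^{-2}2^{-n})$ and to $0$ on the rest of $[0,2^{-n})$. Let $\rho_n=\rho_n'+\rho_n''$, where, for $x\neq y$,
\[
\rho_n'(x,y)=\frac{w_n(x)w_n(y)}{2n}\one_{\{|x-y|<n\}},\qquad\rho_n''(x,y)=\frac1{n^2\,|x-y|^{1+p/(n+1)}} .
\]
Since $\int\rho_n'(x,y)\,\d y=w_n(x)\le n^2$, the energy of $\rho_n'$ is finite on $L^p$. Hence $\D=\bigcup_sW^{s,p}(\R)=\M^p_0$. On this class the energy of $\rho_n''$ tends to zero by \eqref{MS}.

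We check Condition \ref{cond:sets} for $\rho_n'$. We have $Q_n(A,r)\le\int_Aw_n$. If $r\ge2^{-n}$, this is at most $|A^r|$, because every period which meets $A$ lies in $A^r$. If $r<2^{-n}$, it is at most $n^2|A|\le(\log_2r)^2|A|$. So I) holds with $\sigma=0$. A set $A$ as in II) is bounded and Jordan measurable, so $Q_n(A,r)=\int_Aw_n+O(1/n)\to|A|$.

Therefore $(\rho_n)$ satisfies \eqref{GMS} on $\D$ with $L=1$. However, for each integer $R\ge1$ and $n>R$,
\[
\int_{|x-y|\ge R}\rho_n(x,y)\,\d y=(1-R/n)\,w_n(x)+O(1/n).
\]
These tails are unbounded, and they tend to $0$ almost everywhere by the Borel--Cantelli lemma.
\end{example}

\begin{example}[A single order of smoothness]\label{ex:endpoint}
Fix $0<s\le1$. The proof of Theorem \ref{th:sets} shows that, for \eqref{GMS} on $M^{s,p}$, II) and the bound in I) with $\varepsilon=sp$ are necessary, while II) and the bound with some $\varepsilon<sp$ are sufficient. The necessary conditions are not sufficient. In $\R^N$ the mollifiers $n^{-1}|x-y|^{-N-sp}$ satisfy $Q_n(A,r)\le Cn^{-1}r^{-sp}|A|$, and hence both conditions with $L=0$. Yet every $\E_n$ is infinite at some compactly supported $s$-H\"older function: take a cut-off Weierstrass function if $s<1$, and any non-zero one if $s=1$.

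Thus the union over $s$ in Theorem \ref{th:sets} cannot be omitted. A single space $W^{s,p}(\R^N)$ is covered by Theorem \ref{th:energy}. For translation invariant kernels, a more explicit criterion on that space is given in \cite{DDGP2}.
\end{example}

\end{document}
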